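# A short proof that each extra head corrects one more deletion in racetrack memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Chee, Kiah, Vardy, Vu and Yaakobi announced in 2017 that, for words without long periodic substrings, $m$ well-separated heads reduce the task of correcting $d$ deletions to that of correcting $d-m+1$. In particular, $d+1$ heads and one redundant bit correct $d$ deletions. The announced head spacing is about $d\log n$, while the spacing proved in their journal paper is about $\frac12d^2\log n$.

We prove the announced theorem, with its exact spacing, in three short steps and without induction. The proof compares two confusable words at their first disagreement. In a separate section we show that, with $d$ or $d+1$ heads, spacing $2\lceil\log(dn)\rceil+2$ already suffices.

## 1. The theorem

Write $[n]=\{1,\dots,n\}$. Logarithms are binary. A *code* is a set $C\subseteq\{0,1\}^n$, and its *redundancy* is $n-\log|C|$. It is *$k$-deletion-correcting* if no two distinct codewords have a common subsequence of length at least $n-k$. Every code is $0$-deletion-correcting.

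**The model [1].** There are $m$ heads, at integer offsets $0=s_1<s_2<\dots<s_m$. They have *spacing at least $t$* if $s_{h+1}-s_h\ge t$ for all $h<m$. A *deletion pattern* is a set $D\subseteq[n]$ with $|D|\le d$. If the word $x$ is stored, head $h$ reads $x\setminus(D+s_h)$, which is $x$ with the positions in $D+s_h$ deleted. Positions beyond $n$ delete nothing. Excluding such patterns, as in [3], would only make the task easier.

Words $x$ and $y$ are *confusable* if there are patterns $D$ and $E$ with
$$x\setminus(D+s_h)=y\setminus(E+s_h)\qquad\text{for all }h\in[m].$$
A code is *$m$-head $d$-deletion-correcting* if no two distinct codewords are confusable.

**The code [1].** For $T\ge d\ge1$, let $P(n,d,T)$ be the set of words of length $n$ in which no $T+1$ consecutive symbols have a period $\ell\le d$. Equivalently, $x\in P(n,d,T)$ if and only if, for each $\ell\in[d]$,
$$x_i=x_{i+\ell}\ \text{ holds for at most }T-\ell\text{ consecutive values of }i. \tag{1}$$
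This is the code $\mathbb C_3(n,\le d,T)$ of [1]. That code is empty when $T<d$.

**Theorem 1.** *Let $1\le m\le d+1$, and let $C$ be a $(d-m+1)$-deletion-correcting code of length $n$. If the heads have spacing at least*
$$t=dT-\frac{d(d+1)}2+1=1+\sum_{\ell=1}^d(T-\ell), \tag{2}$$
*then $C\cap P(n,d,T)$ is an $m$-head $d$-deletion-correcting code.*

**Corollary 2.** *If the spacing is at least $d\lceil\log n\rceil+d(d+1)/2+1$, then there exist*

- *(a) a $(d+1)$-head $d$-deletion-correcting code with redundancy at most $1$;*
- *(b) a $d$-head $d$-deletion-correcting code with redundancy at most $\log(n+1)+1$.*

Together these statements are the main theorem of [1, Section V].

## 2. Previous work and what is new

The paper [1] proves the cases $(d,m)=(1,2)$ and $(2,3)$, and states the general theorem without proof. The journal version [2], as restated in [3, Section II], proves the same conclusion with the spacing
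$$T\left(\frac{d(d-1)}2+1\right)+\frac{7d-d^3}{6}. \tag{3}$$
This exceeds (2) by $\frac12(T-d)(d-1)(d-2)+\frac13\big((d-1)^3+5d-2\big)>0$. So Theorem 1 also contains the journal theorem.

Sima and Bruck [3] use the theorem with spacing (3) as a lemma. They also construct codes for $d$ insertions and deletions. With more than $d$ heads, these have redundancy $d+O(1)$ and spacing about $(d^2/4+3d)\log n$ for fixed $d$. Using a different code, Chee, Gabrys, Vardy, Vu and Yaakobi [4] lower the redundancy for $d$ heads to $\log\log n+O(1)$ for fixed $d$. I know of no earlier proof of Theorem 1 for general $d$ with spacing (2).

The method of [1, 2] works in rounds. In each round, every remaining read but the last is compared with the next one, and one missing bit is restored. A repair can displace the other deletions, by different amounts in different reads. The repaired reads therefore need not come from translates of a single pattern, and an induction over the rounds has to control this drift.

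The contributions of this paper are as follows.

1. **A simpler proof (Section 3).** No read is repaired, so there are no rounds, no drift and no recursion for the spacing. We use a single alignment of two confusable words, the one given by the first head. Each other head only rules out one pair in this alignment.
2. **The announced spacing.** The proof gives exactly (2), by one application of the pigeonhole principle. It uses no outside results.
3. **A smaller spacing (Section 5).** The same idea shows that both parts of Corollary 2 hold with spacing $2\lceil\log(dn)\rceil+2$. This section is not needed for Theorem 1 or Corollary 2.

The code $P(n,d,T)$ is from [1], as is the idea of bounding a stretch of misaligned agreement by splitting it into periodic pieces. The union bound in Section 4 is also from [1], following [6]. Viewing a common subsequence as an alignment is standard [7].

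Our proof establishes unique decodability, which is what the theorem asserts. It does not supply the fast decoder that the method of [1, 2] gives at the larger spacing (3).

## 3. Proof of Theorem 1

Let $x\ne y$ be words of $P(n,d,T)$ that are confusable through patterns $D$ and $E$. It suffices to find a common subsequence of length at least $n-d+m-1$, since then $x$ and $y$ cannot both lie in $C$. Let $p$ be the first position with $x_p\ne y_p$.

The first head reads the same word, of some length $N\ge n-d$, from $x$ and from $y$. List $[n]\setminus D$ as $f_1<\dots<f_N$ and $[n]\setminus E$ as $g_1<\dots<g_N$. Then
$$x_{f_j}=y_{g_j}\qquad\text{and}\qquad |f_j-g_j|\le d,$$
the latter because $f_j$ and $g_j$ both lie between $j$ and $j+d$.

Call $(f_j,g_j)$ a *link*, and call $\min(f_j,g_j)$ its *left end*. Left ends increase strictly with $j$. Call a position in $[n]$ a *gap* if it is not the left end of any link.

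**Step 1.** *If $h\in[m]$ and $q=p-s_h$, then $q\ge1$ and $(q,q)$ is not a link.*

Suppose that $q\le0$ or that $(q,q)$ is a link. In either case $q$ lies in neither $D$ nor $E$, and these two sets have equally many elements below $q$. So head $h$ keeps position $p$ in both words and deletes equally many positions before it. Hence $x_p$ and $y_p$ occupy the same place in two equal reads. This contradicts $x_p\ne y_p$.

**Step 2.** *If $h\ge2$ and $q=p-s_h$, then the window $W_h=\{q,\dots,q+t-1\}$ lies in $[p-1]$ and contains a gap.*

The window lies in $[p-1]$ because $q\ge 1$ and $s_h\ge t$. Suppose it has no gap. Then its elements are the left ends of $t$ consecutive links, with indices $j,\dots,j+t-1$.

By Step 1 and the symmetry between $x$ and $y$, we may assume $f_j=q<g_j$. For $0\le e<t$ we have $g_{j+e}\ge g_j+e>q+e$, so the left end $q+e$ must be $f_{j+e}$. Since $g$ is strictly increasing, these links have the form
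$$(i,\ i+\ell_i)\quad(i\in W_h),\qquad 1\le\ell_q\le\ell_{q+1}\le\dots\le\ell_{q+t-1}\le d.$$
Every $i\in W_h$ is less than $p$, so
$$y_i=x_i=y_{i+\ell_i}.$$
For each $\ell\in[d]$, the positions $i$ with $\ell_i=\ell$ are consecutive, so by (1) there are at most $T-\ell$ of them. Thus $t\le\sum_{\ell=1}^d(T-\ell)$, contradicting (2).

**Step 3.** *The words have a common subsequence of length at least $N+m-1$.*

The windows $W_2,\dots,W_m$ are disjoint, so $[p-1]$ contains at least $m-1$ gaps. Hence at most $p-m$ links have their left end below $p$. Discard those links.

The remaining links have both coordinates at least $p$, so they give a common subsequence of $x_p\cdots x_n$ and $y_p\cdots y_n$. Put the common prefix $x_1\cdots x_{p-1}$ in front of it. The result is a common subsequence of $x$ and $y$ of length at least
$$(p-1)+N-(p-m)=N+m-1\ge n-d+m-1.\qquad\blacksquare$$

## 4. Proof of Corollary 2

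Take $T=\lceil\log n\rceil+d+1$, so that (2) is the stated spacing. In a uniformly random word, a given block of $T+1$ symbols has period $\ell$ with probability $2^{\ell-T-1}$. The word therefore lies outside $P(n,d,T)$ with probability at most
$$n\sum_{\ell=1}^d2^{\ell-T-1}<n\,2^{d-T}\le\frac12 .$$
So $|P(n,d,T)|\ge2^{n-1}$.

For (a), apply Theorem 1 with $m=d+1$ and $C=\{0,1\}^n$.

For (b), use Levenshtein's classical result [5] that each of the $n+1$ Varshamov–Tenengolts codes
$$\Big\{x\in\{0,1\}^n:\ \sum_{i=1}^n i\,x_i\equiv r\pmod{n+1}\Big\},\qquad 0\le r\le n,$$
is $1$-deletion-correcting. These codes partition $\{0,1\}^n$, so one of them contains at least $2^{n-1}/(n+1)$ words of $P(n,d,T)$. Apply Theorem 1 to that code with $m=d$. $\blacksquare$

## 5. A further result: smaller spacing

Let $Q(n,d,L)$ be the set of words $x\in\{0,1\}^n$ such that, for each $\ell\in[d]$, the equality $x_i=x_{i+\ell}$ holds for at most $L-1$ consecutive values of $i$. By (1) we have $P(n,d,T)\subseteq Q(n,d,T)$. So the next theorem also applies to the original code, with $L=T$.

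**Theorem 3.** *Let $1\le m\le d+1$ and $K=\max(2,\,d-m+2)$. Let $C$ be a $(d-m+1)$-deletion-correcting code of length $n$. If the heads have spacing at least $KL$, then $C\cap Q(n,d,L)$ is an $m$-head $d$-deletion-correcting code.*

*Proof.* Let $x\ne y$ be confusable words of $Q(n,d,L)$. Define $D$, $E$, $p$ and the links as in Section 3. Step 1 still holds, because it used neither the constraint nor the spacing. By the argument of Step 3, it suffices to show that at most $p-m$ links have their left end below $p$.

Trace a path from $(1,1)$ to $(n+1,n+1)$ as follows. From $(u,v)$:

- if $u\in D$, move to $(u+1,v)$;
- otherwise, if $v\in E$, move to $(u,v+1)$;
- otherwise, move to $(u+1,v+1)$.

Call moves of the first two kinds *skips*, and moves of the third kind *matches*. The matches start exactly at the links. At a point $(u,v)$ of the path, let $a$ and $b$ count the skips of the first and second kind made so far. Then $a,b\le d$ and $u-v=a-b$. Put
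$$\Phi=\max(a,b)+(K-1)\min(a,b).$$
A match leaves $\Phi$ unchanged, and a skip raises it by at least $1$.

Let $R_h$ be the last point of the path with $\min(u,v)=p-s_h$. The move leaving $R_h$ increases $\min(u,v)$. If $u=v$ at $R_h$, that move would be a match, contrary to Step 1. Hence $a\ne b$ at every $R_h$. In particular, $\Phi(R_m)\ge1$.

We claim that $\Phi(R_h)\ge\Phi(R_{h+1})+K$ for $h<m$. Consider the part of the path from $R_{h+1}$ to $R_h$.

*Case 1: it contains a point with $a=b$.* Since $a\ne b$ at both ends, $\min(a,b)$ increases before this point and $\max(a,b)$ increases after it. So $\Phi$ rises by at least $(K-1)+1=K$.

*Case 2: it contains no such point.* Each move changes $u-v$ by at most $1$, so by symmetry we may assume $u<v$ throughout. Then $u$ runs from $p-s_{h+1}$ to $p-s_h$, which takes at least $KL$ moves. Each match here starts at a link $(u,v)$ with $u<p$, so $y_u=x_u=y_v$. Along consecutive matches, $v-u$ is a constant in $[d]$. Since $y\in Q(n,d,L)$, any $L$ consecutive moves must include a skip. There are therefore at least $K$ skips, and $\Phi$ rises by at least $K$.

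This proves the claim. Let $\mu$ be the value of $\min(a,b)$ at $R_1$. Then
$$d+(K-1)\mu\ \ge\ \Phi(R_1)\ \ge\ 1+K(m-1),$$
which rearranges to
$$(K-1)(\mu-m+2)\ \ge\ K-(d-m+1)\ \ge\ 1.$$
Hence $\mu\ge m-1$.

At $R_1=(u,v)$, the number of matches made so far is $u-1-a=v-1-b=p-1-\mu\le p-m$. All later matches start at links with both coordinates at least $p$. So at most $p-m$ links have their left end below $p$, as required. $\blacksquare$

**Corollary 4.** *Both parts of Corollary 2 hold whenever the spacing is at least $2\lceil\log(dn)\rceil+2$.*

*Proof.* Take $L=\lceil\log(dn)\rceil+1$. A uniformly random word lies outside $Q(n,d,L)$ with probability at most $dn\,2^{-L}\le\frac12$. For $m=d$ and $m=d+1$ we have $K=2$. Choose $C$ as in Section 4, with $Q(n,d,L)$ in place of $P(n,d,T)$, and apply Theorem 3. $\blacksquare$
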